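\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Nematic order for hard rods on $\Z^2$\\ up to the high-density threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two hard-core systems of rods on $\Z^2$. In the polydisperse model of Ioffe, Velenik and Zahradn\'ik, rods of length between $2$ and $N$ have activity $q$. We prove orientational order without translational order whenever $(C\log N/N)^N\le q\le q_0$. For rods of a single length $k$ and fugacity $z$, we prove the same whenever $Ck^{-2}\log k\le z\le (k/(C\log k))^k$; earlier results required $zk\ll1$. Up to the value of $C$, the dense end of this range is where the nematic phase is predicted to stop. We show that in both models nearly perfect alignment does break down there.
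\end{abstract}

\section{Introduction and results}

Onsager~\cite{On} explained the nematic phase of liquid crystals by excluded volume alone: long molecules line up because parallel molecules obstruct each other less. On a lattice this mechanism has a competitor. Close to full packing, parallel rods have almost no room to slide, while packings that use both orientations keep a positive entropy. Order is therefore expected only in a window of densities. Our aim is to prove it across this window.

\medskip
Dimers have no phase transition~\cite{HL}. Ioffe, Velenik and Zahradn\'ik~\cite{IVZ} obtained one by allowing all lengths up to $N$, with a common activity $q$. Their main theorem gives two orientationally ordered states for $q$ small and $N\ge N_0(q)$. The proof perturbs around $N=\infty$, which is an Ising model with critical point $q_{\rm c}=1/(2+2\sqrt2)$. It needs $N$ to be at least of order $q^{-1}\log(1/q)$, so that the cutoff is hardly felt.

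For rods of one large length $k$ and fugacity $z$, Disertori and Giuliani~\cite[Theorem~1]{DG} constructed two translation invariant ordered states when $zk$ and $(zk^2)^{-1}$ are both small enough. He~\cite{He} made the constants explicit and treated rectangles, in the same regime, and listed the extension to larger fugacities as an open problem. Both works use the Mayer expansion for parallel rods, so the rods cover only a small fraction of the lattice.

The predicted window is much wider. Ghosh and Dhar~\cite{GD} argued that order persists almost up to full packing. Shah, Dhar and Rajesh~\cite{SDR} conjectured that it ends at $\log z\approx k\log(k/\log k)$, where the uncovered fraction is about $k^{-2}\log k$.

\bigskip
We now define the models. A \emph{rod} is a set of consecutive sites in a row or a column of $\Z^2$. A rod of length $1$ is a \emph{vacancy}; the words horizontal and vertical refer only to longer rods. A configuration is a partition of the lattice into rods, and each rod of length $j$ contributes a factor $a_j$ to its weight. The two models are
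\begin{align*}
\text{polydisperse:}&\quad a_1=2q,\quad a_2=\dots=a_N=q;\\
\text{monodisperse:}&\quad a_1=1,\quad a_k=z,
\end{align*}
all other activities being zero. Let $\mathsf H$ and $\mathsf V$ be the events that the origin belongs to a horizontal, respectively vertical, rod. We call a Gibbs state $\mu^h$ \emph{nematic} if it is extremal, is invariant under all translations of $\Z^2$, has exponentially decaying truncated correlations, and satisfies $\mu^h(\mathsf H)>\mu^h(\mathsf V)$. Its rotation by $\pi/2$ is then a second extremal state.

\begin{thm}\label{thm:P}
There are absolute constants $C_0,q_0>0$ such that, whenever $N\ge2$ and
\[
\Bigl(\frac{C_0\log N}{N}\Bigr)^{N}\le q\le q_0,
\]
the polydisperse model has a nematic Gibbs state with $\mu^h(\mathsf H)>1/2$. If also $q\le N^{-C_0}$, then $\mu^h(\mathsf V)\le N^{-3}$.
\end{thm}

In the theorem of~\cite{IVZ} one can therefore take $N_0(q)=(1+o(1))\log(1/q)/\log\log(1/q)$.

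\begin{thm}\label{thm:M}
There are absolute constants $C_0,k_0$ such that, whenever $k\ge k_0$ and
\[
\frac{C_0\log k}{k^2}\le z\le\Bigl(\frac{k}{C_0\log k}\Bigr)^{k},
\]
the monodisperse model has a nematic Gibbs state. It satisfies $\mu^h(\mathsf V)\le k^{-3}$ and $|\mu^h(\mathsf H)-\rho|\le k^{-3}$, where $\rho\ge1/k$ is the covered fraction of the one-dimensional system with the same $k$ and $z$.
\end{thm}

The range between $C/k^2$ and our lower limit is covered by~\cite{DG}. Together, the two results give order at all covered fractions from $C/k$ to $1-Ck^{-2}\log k$. At the dense end, the bounds on $\mu^h(\mathsf V)$ fail if $C_0$ is replaced by $1/2$.

\begin{thm}\label{thm:sharp}
Let $k$ be large. Consider the monodisperse model with $z\ge(2k/\log k)^k$, or the polydisperse model with $N=k$ and $q\le(\log k/(2k))^k$. Then every translation invariant Gibbs state gives probability at least $1/(10k^2)$ to each of $\mathsf H$ and $\mathsf V$.
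\end{thm}

\begin{rem}
Three questions are left open. We do not reach the value $C_0=1+o(1)$ predicted at the dense end. Theorem~\ref{thm:sharp} excludes nearly perfect alignment, but not a weaker orientational order. Finally, $q_0$ is a small constant, and we do not treat $q_0<q<q_{\rm c}$.
\end{rem}

The main difficulty is that, at high density, an interface between the two orientations is a staircase whose entropy per step far exceeds its cost per step. The shapes of different staircases are, however, tied together by the rods between them. We exploit this by not summing over shapes: we write the weight of a contour as a product of operators on the columns and bound their $\ell^2$ norms.

Several ingredients are borrowed. The renewal normalization, the colouring in Subsection~\ref{ss:P2} and the use of symmetry in the Pirogov--Sinai induction come from~\cite{IVZ}. Tiles comparable with the rod length were used in~\cite{DG}. Splitting a block weight into two product terms and a remainder is in the spirit of~\cite{KR}. Theorem~\ref{thm:sharp} is a rigorous form of the instability argument of~\cite{SDR}.

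\section{An exactly solvable case: parallel rods}

If vertical rods are forbidden, the rows are independent renewal processes. This is our reference system.

\subsection{Normalization}
Replacing $a_j$ by $a_j\lambda^{-j}$ does not change the model. We declare some lengths \emph{regular} and choose $\lambda$ so that their new activities $f_j$ sum to $1$. For the other, \emph{exceptional}, lengths we put $f_j=0$ and call the new activities $f_j^*$. Let $N_*$ be the largest regular length, and let $u=1-f_1$.

We first fix a small absolute constant $u_0\le1/8$, then a large constant $A$, and finally take $C_0$, $k_0$ and $1/q_0$ large. There are four regimes. In each of them the length scale $k$ is as large as we wish, because the hypothesis of Theorem~\ref{thm:P} forces $N\ge C_0\log2$.

\medskip\noindent
\textbf{(M1), (M2).} The model is monodisperse and both lengths are regular. Put $p=f_1$, so that $f_k=u=1-p$ and $zp^k=u$. The hypothesis of Theorem~\ref{thm:M} gives
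\begin{equation}\label{eq:M}
u\ge Ak^{-2}\log k,\qquad p\ge Ak^{-1}\log k .
\end{equation}
Regime (M1) is $u\le u_0$, and regime (M2) is $u>u_0$. We write (M) for either.

\medskip\noindent
\textbf{(P1).} The model is polydisperse and $q\le N^{-A}$. Put $k=\lfloor N/2\rfloor+1$ and let the regular lengths be $k,\dots,N$; thus $u=1$. Here $\lambda<1$, and we put $p=\lambda$, so that $f_j=f_Np^{N-j}$. Since $1/N\le f_N=qp^{-N}\le1$,
\begin{equation}\label{eq:P1}
p\ge Ak^{-1}\log k,\qquad p^N\le N^{1-A},\qquad f_j^*\le2p^{N/2}.
\end{equation}

\medskip\noindent
\textbf{(P2).} The model is polydisperse and $q>N^{-A}$. Put $k=\min(N,\lceil1/q\rceil)$ and let the regular lengths be $1,\dots,N_*$, with $N_*=\min(N,\lfloor k\log^2k\rfloor)$. The equation for $\lambda$ gives $q^{1/N_*}\le\lambda\le1+2q$, so $|\log\lambda|\le Ak^{-1}\log k$. Hence $f_j\ge c\max f$ on some interval of $\lfloor k/\log k\rfloor$ lengths, and $\max f\le Ck^{-1}\log k$. If there are exceptional lengths, then $k=\lceil1/q\rceil$ and $\lambda\ge1+q/2$, so $f_j^*\le e^{-qj/3}$.

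\medskip
Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $u_0$ in (M2) and on $A$ in (P2), and are otherwise absolute.

\subsection{The transfer matrix}
The partition function of $n$ consecutive sites filled with regular rods is
\[
g_0=1,\qquad g_n=\sum_jf_jg_{n-j}\quad(n\ge1),
\]
with $g_n=0$ for $n<0$. It is the probability of a renewal at $n$. We put $g=1/\sum_jjf_j$.

Give a bond the \emph{label} $(j,i)$ if it is the $i$th inner bond of a rod of length $j$, and the label $0$ if its two sites belong to different rods. Split the activity of each rod of length $j\ge2$ into two square roots, one at each end. On regular labels, the transfer matrix along a line then has the non-zero entries
\[
K(0,0)=f_1,\qquad K(0,(j,1))=K((j,j-1),0)=\sqrt{f_j},\qquad K((j,i),(j,i+1))=1 .
\]
Let $e$ be the unit vector at the label $0$, and let $\Omega(0)=\sqrt g$ and $\Omega(j,i)=\sqrt{gf_j}$. Then $\Omega$ is a positive unit vector fixed by $K$ and by $K^{T}$, so $\|K\|\le1$ by Schur's test. Moreover,
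\begin{equation}\label{eq:K}
\langle e,K^ne\rangle=g_n,\qquad\langle\Omega,K^ne\rangle=\langle e,K^n\Omega\rangle=\sqrt g,\qquad\langle\Omega,K^n\Omega\rangle=1 .
\end{equation}

\section{Estimates on one-dimensional partition functions}

In (M) and (P1), let $\ell$ be $\lfloor k/100\rfloor$ or $\lfloor k/100\rfloor-1$, and put $L=\ell^7$. In (P2), let $L$ be $\lceil k^{1.1}\rceil$ or $\lceil k^{1.1}\rceil+1$. In every regime there are thus two admissible values of $L$, and they are coprime. Put $\eta=\exp(-k^{1/20})$.

\subsection{Convergence and upper bounds}

\begin{lem}\label{lem:conv}
In all regimes, $|g_n/g-1|\le\eta/(4L)$ for $n\ge L/2$.
\end{lem}

\begin{proof}
Let $F(x)=\sum f_jx^j$, so that $\sum g_nx^n=1/(1-F(x))$. Put
\[
\Delta=\min_{1/N_*\le|t|\le\pi}\sum_jf_j(1-\cos jt),\qquad\delta=\frac{\Delta}{8N_*},
\]
and let $x=e^{s+it}$ with $0\le s\le\delta$ and $|t|\le\pi$. If $|t|\ge1/N_*$, then $\operatorname{Re}(1-F(x))\ge\Delta-(e^{\Delta/8}-1)\ge\Delta/2$. If $|t|\le1/N_*$, then $(1-F(x))/(1-x)=\sum_{i<N_*}x^i\sum_{j>i}f_j$ has real part at least $1/2$. So the simple zero at $1$ is the only zero of $1-F$ in $|x|\le e^\delta$, and $|1-F|\ge\delta/2$ on the boundary circle. The residue theorem gives $|g_n-g|\le2\delta^{-1}e^{-\delta n}$.

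In (M), the term $j=1$ gives $\Delta\ge ck^{-3}$. In (P1), the terms $j=N-1,N$ give $\Delta\ge ck^{-4}$. In (P2), we have $f_j\ge c/N_*$ on an interval of $r=\lfloor k/\log k\rfloor$ lengths, and the sum of $1-\cos jt$ over this interval is at least $cr\min(1,r^2t^2)$. Hence $\Delta\ge c(\log k)^{-9}$. In each case $\delta L\ge k^{0.09}$, which proves the claim.
\end{proof}

For the rest of this section we exclude (P2). For a sufficiently small $c$, put
\begin{equation}\label{eq:theta}
\theta=c\min(1,ku)\ \text{ in (M1)},\qquad\theta=cp\ \text{ in (M2) and (P1)}.
\end{equation}
We shall often use that at most one regular rod of length at least $2$ starts, and at most one ends, among any $k$ consecutive positions.

\begin{lem}\label{lem:g}
\begin{enumerate}
\item For $n\ge\ell$ we have $g_n\le e^{-2\theta}$.
\item In (M2) and (P1), for each interval $I$ of at most $2\ell+1$ integers there is an integer $n_0$ such that $g_n\le C/(1+|n-n_0|)$ on $I$.
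\end{enumerate}
\end{lem}

\begin{proof}
1. In (M1) we have $1-g_n=u\sum_{j=1}^{k-1}g_{n-j}$. Also $g_n\le g_{n-j}+ju$, since a rod ends at a given position with probability at most $u$. So $g_n\ge1/2$ implies $1-g_n\ge\frac u4\min(\ell,\lfloor1/(4u)\rfloor)$.

In (M2), write $g_n=p^n+\sum_{i\ge0}p^ix_i$ with $x_i=ug_{n-k-i}$. Since $x_i\le u$ and $\sum_{i<k}x_i\le1$,
\[
g_n\le x_0+p(1-x_0)+2p^\ell\le1-pu+2p^\ell\le1-pu_0/2 .
\]
In (P1), $g_n\le f_N\sum_{j=k}^Ng_{n-j}\le f_N\le1/(1+p)$.

2. We have $ug_n=\sum_i\nu_i(n)$, where $\nu_i$ is the law of the starting point of the $i$th rod other than a vacancy. Each $\nu_i$ is a convolution of log-concave laws, hence unimodal. Since $\nu_{i+1}$ is the convolution of $\nu_i$ with a law on $[k,\infty)$, the largest modes of successive $\nu_i$ are at least $k$ apart.

Let $I^+$ be $I$ enlarged by $\ell$ on both sides. It contains at most one of these modes. Call it $n_0$; if there is none, take any $n_0\in I$. The law with mode $n_0$ is at most $1/(1+|n-n_0|)$ at $n$. Each other $\nu_i$ is monotone on $I^+$, so $\nu_i(n)\le\nu_i(I^+)/\ell$ for $n\in I$. As $\sum_i\nu_i(I^+)\le1$ and $u\ge u_0$, the claim follows.
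\end{proof}

\subsection{Staircases}
A \emph{staircase} is a monotone sequence $s\in\Z^m$. We count its \emph{jumps} and its \emph{steep steps}:
\[
J(s)=\#\{i\ge2:s_i\ne s_{i-1}\},\qquad D(s)=\#\{i\ge2:|s_i-s_{i-1}|\le1\}.
\]
The next lemma is the source of the cost of an interface at high density.

\begin{lem}\label{lem:stair}
Let $0<p<1$ and $0\le\theta\le p/200$. Let $s$ range over a finite set of staircases with the same direction of monotonicity, and let $x$ range over $\Z^m$. Then the matrices
\[
B_\pm(s,x)=(1-p)^{(m+J(s))/2}e^{\theta D(s)}\prod_{i=1}^mp^{|x_i-s_i|}\one_{\{\pm(x_i-s_i)\ge0\}}
\]
have $\ell^2$ operator norm at most $(1-p)^{-1/2}$.
\end{lem}

\begin{proof}
By reflection we may take the staircases non-increasing. For either sign,
\[
BB^T(s,t)=e^{\theta D(s)+\theta D(t)}(1-p)^{(J(s)+J(t))/2}\prod_i\frac{p^{|s_i-t_i|}}{1+p}.
\]
Let $\kappa=\sqrt{17/16}$. Conjugation by a diagonal matrix turns $BB^T$ into
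\[
Q(s,t)=e^{2\theta D(s)}\kappa^{J(t)-J(s)}(1-p)^{J(t)}\prod_i\frac{p^{|s_i-t_i|}}{1+p}.
\]
It suffices to bound the row sums of $Q$ by $1/(1-p)$.

Let $\xi_i,\xi_i'$ be independent, each taking the value $j\ge0$ with probability $(1-p)p^j$. Put $Y_i=s_i-\xi_i$, $X_i=Y_i+\xi_i'$ and $T_i=\min(X_1,\dots,X_i)$. Then $\PP(Y_i\le y\le X_i)=p^{|s_i-y|}/(1+p)$, and $\PP(X_i=y)$ is $1-p$ times this. Therefore
\[
(1-p)^{1+J(t)}\prod_i\frac{p^{|s_i-t_i|}}{1+p}=\PP(T=t\text{ and }Y_i\le T_i\text{ for all }i).
\]
A jump of $T$ at $i$ requires $X_i<X_{i-1}$, and always $T_i\le X_{i-1}$. Hence
\[
(1-p)\sum_tQ(s,t)\le e^{2\theta D(s)}\,\EE\prod_{i\ge2}\zeta_i,\qquad
\zeta_i=\kappa^{\one_{\{X_i<X_{i-1}\}}-\one_{\{s_i<s_{i-1}\}}}\one_{\{Y_i\le X_{i-1}\}}.
\]
The $\zeta_i$ with indices of a given parity are independent. By Cauchy--Schwarz, the expectation is at most $\prod_i(\EE\zeta_i^2)^{1/2}$. There are three cases.

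If $s_{i-1}-s_i\ge2$, then $\zeta_i\le1$.

If $s_{i-1}-s_i=1$, then $\PP(X_i\ge X_{i-1})$ is the probability that one of two independent copies of $\xi'-\xi$ is strictly larger than the other, in a prescribed order. The largest atom of $\xi'-\xi$ is $(1-p)/(1+p)$, so this probability is at least $p/2$. Thus $\EE\zeta_i^2\le1-p/34$.

If $s_{i-1}=s_i$, then $\PP(Y_i>X_{i-1})=\PP(\xi_{i-1}>\xi_i+\xi'_{i-1})=p/(1+p)^2\ge p/4$, while $\PP(X_i<X_{i-1})\le2p$. Thus $\EE\zeta_i^2\le1-p/4+2p/16=1-p/8$.

The expectation is therefore at most $e^{-pD(s)/68}\le e^{-2\theta D(s)}$.
\end{proof}

\subsection{Rows between two staircases}
Let $1\le m\le\ell$. Let $\alpha$ and $\beta$ each range over staircases in $\Z^m$ with a prescribed direction and with values in a prescribed interval of $\ell+1$ integers. Assume that the second interval lies at least $\ell$ to the right of the first. Define
\begin{equation}\label{eq:G}
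G(\alpha,\beta)=u^{(J(\alpha)+J(\beta))/2}e^{\theta D(\beta)}\prod_{i=1}^mg_{\beta_i-\alpha_i}.
\end{equation}
For a sufficiently large $C$, put
\begin{equation}\label{eq:H}
H=C(\log k+ku)\ \text{ in (M1)},\qquad H=C\log k\ \text{ in (M2) and (P1)}.
\end{equation}

\begin{lem}\label{lem:G}
If the two directions agree, the operator norm of $G$ is at most $e^H$. If they are opposite, its Hilbert--Schmidt norm is at most $e^H$. Moreover, $(ge^{2\theta})^m\sum_\beta u^{J(\beta)}\le e^{2H}$.
\end{lem}

\begin{proof}
Choosing the first value, the places of the jumps and the new values gives
\begin{equation}\label{eq:count}
\sum_\beta u^{J(\beta)}\le(\ell+1)\sum_i\binom mi\binom\ell iu^i\le(\ell+1)\min\bigl(e^{2\sqrt{m\ell u}},(1+\ell u)^m\bigr).
\end{equation}
Since $g\le1/(1+(k-1)u)$, we have $ge^{2\theta}(1+\ell u)\le1$, and the last claim follows.

In (M1), Lemma~\ref{lem:g} and \eqref{eq:count} bound the Hilbert--Schmidt norm, whatever the directions, by
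\[
(\ell+1)e^{-\theta m+2\sqrt{m\ell u}}\le(\ell+1)e^{\ell u/\theta}\le e^H .
\]
From now on we are in (M2) or (P1). The differences $\beta_i-\alpha_i$ lie in an interval $I$ of at most $2\ell+1$ integers. Let $I^+$ be $I$ enlarged by $\ell$ on both sides.

\smallskip\noindent\emph{Equal directions, regime (M2).} Let $g_n^\circ$ be the weight of the fillings of $n$ sites that begin and end with a $k$-rod. Then $\sum_{n\in I^+}g_n^\circ\le u$, and
\[
g_n=p^n+\sum_{i,j\ge0}p^{i+j}g^\circ_{n-i-j}.
\]
For $n\in I$, the term $p^n$ and the terms with $i+j>\ell$ add up to at most $uk^{-2}$. Put $r=(g^\circ+uk^{-2})\one_{I^+}$. Then $g_n\le\sum_{i,j\ge0}p^{i+j}r(n-i-j)$ on $I$, and $\|r\|_1\le u(1+1/k)$. Let $\mathsf R(x,y)=\prod_ir(y_i-x_i)$, so that $\|\mathsf R\|\le\|r\|_1^m$. Entry by entry, $G\le u^{-m}B_+\mathsf RB_-^T$. Lemma~\ref{lem:stair} gives $\|G\|\le C$.

\smallskip\noindent\emph{Equal directions, regime (P1).} By \eqref{eq:P1} we have $f_N\le(1-p)(1+1/k)$, $\sum_{i>\ell}p^i\le k^{-2}$ and $1-p\ge1/N$. Put $r(y)=(g_{y-N}+k^{-2})\one_{I^+}(y)$, so that $\|r\|_1\le1+1/k$. The renewal equation gives $g_n\le f_N\sum_{i\ge0}p^ir(n+i)$ on $I$. With $\mathsf R$ defined as before, $G\le(1+1/k)^m\mathsf RB_+^T$ entry by entry. Hence $\|G\|\le C\sqrt N$.

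\smallskip\noindent\emph{Opposite directions.} Now $n_i=\beta_i-\alpha_i$ is monotone. A given sequence $(n_i)$ arises from at most $(\ell+1)\prod_{i\ge2}(1+|n_i-n_{i-1}|)$ pairs $(\alpha,\beta)$. Take $n_0$ from Lemma~\ref{lem:g}. At most one jump of $(n_i)$ crosses $n_0$. Every other jump is no longer than the distance to $n_0$ from its farther endpoint, and distinct jumps have distinct farther endpoints. A monotone sequence is determined by the multiplicities of its values, so
\[
\sum_{\alpha,\beta}G(\alpha,\beta)^2\le Ck^2\prod_{n\in I}\Bigl(1+(1+|n-n_0|)\sum_{j=1}^m(e^\theta g_n)^{2j}\Bigr).
\]
By Lemma~\ref{lem:g}, all but a bounded number of factors are at most $1+C/(1+|n-n_0|)$, and the others are at most $Ck$. The right side is thus at most $k^C$.
\end{proof}

\section{Perturbation theory around the aligned states}

\subsection{Block spins and contours}
Partition $\Z^2$ into \emph{blocks} of side $L$. A \emph{filling} of a block is a rod configuration in it, where rods may protrude. Its weight is the product of the factors carried by the rod ends and vacancies inside the block. A filling is \emph{$h$-pure} if it is not entirely vacant and contains only regular horizontal rods and regular vacancies. We define \emph{$v$-pure} likewise, and call all other fillings \emph{impure}.

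Let $b$ denote the labels of the bonds leaving a block, and let $T^h(b)$ be the total weight of the $h$-pure fillings with these labels. Let $\Pi^h(b)$ be the product of $\Omega(\text{label})$ over the horizontal bonds and of $e(\text{label})$ over the vertical ones, with $\Omega=0$ on exceptional labels. For regular labels $x,y$ we have $K^L(x,y)=\Omega(x)\Omega(y)g_n/g$, where $n\ge L-2N_*$ is the number of sites left between the protruding rods. The vacant filling has weight $f_1^{L^2}\le\eta g^L/2$ if vacancies are regular. So Lemma~\ref{lem:conv} yields
\begin{equation}\label{eq:ratio}
(1-\eta)\Pi^h\le T^h\le(1+\eta)\Pi^h .
\end{equation}

Given the rods, assign \emph{spins} to the blocks independently. An $h$-pure block gets spin $h$ with probability $(1-\eta)\Pi^h(b)/T^h(b)\ge1-2\eta$, and spin $*$ otherwise. The $v$-pure blocks are treated symmetrically, and impure blocks get spin $*$. A block with spin $h$ then has total weight $(1-\eta)\Pi^h(b)$, which is a product over its four sides.

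A block is \emph{correct} if its $3\times3$ neighbourhood has constant spin $h$ or constant spin $v$. A \emph{contour} $\gamma$ is an $\ell^\infty$-connected component $S$ of incorrect blocks, together with its spins. We write $|\gamma|=|S|$ for its number of blocks. The \emph{rim} of $S$ consists of its blocks that touch the complement, possibly at a corner. A rim block has the same spin as any outside block that it touches.

Consider the rod configurations $\omega$ in $S$ in which every rim block is pure, with the orientation given by its spin. Let $w(\omega)$ be the product of the weights of the fillings and of a factor $\Omega(\text{label})$ for each bond leaving $S$ parallel to the orientation of its rim block. The other bonds leaving $S$ have label $0$. Put
\[
W(\gamma)=(1-\eta)^{-|S|}\sum_\omega w(\omega)\,\PP(\text{the spins in $S$ are those of }\gamma\mid\omega).
\]
Since $\Omega$ and $e$ are unit vectors, summing over the labels between two correct blocks gives $1$. The weight of a spin configuration is therefore proportional to $\prod_\gamma W(\gamma)$.

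Let $\tau=10\log k$ in (M) and (P1), and let $\tau$ be a large absolute constant in (P2). Put $\sigma=10\tau$. Let $\mathsf b(\omega)$ be the number of impure blocks in $S$, plus the number of pairs of pure blocks of different orientations that share a side.

\begin{lem}\label{lem:main}
For every contour, $\sum_\omega w(\omega)e^{\sigma\mathsf b(\omega)}\le8e^{|S|}$.
\end{lem}

The neighbourhood of an incorrect block contains a spin $*$ or two spins $h,v$ sharing a side. So $\gamma$ has at least $|S|/9$ such defects. Each of them is either counted by $\mathsf b(\omega)$, or is a pure block that received spin $*$, which has probability at most $2\eta\le e^{-\sigma}$. Lemma~\ref{lem:main} thus gives the Peierls condition
\begin{equation}\label{eq:peierls}
W(\gamma)\le2^{|S|}e^{-\sigma|S|/9}\,8e^{|S|}\le e^{-\tau|\gamma|}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:main} in regime (P2)}\label{ss:P2}
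A step of the renewal process exceeds $1/(2\max f)$ with probability at least $1/2$. The expected number of renewals among $N_*$ consecutive positions is therefore at most $C(1+N_*\max f)$. By the renewal equation, $g$ and all $g_n$ with $n\ge1$ are at most $\varepsilon=Ck^{-1}\log^4k$.

Colour the sites of horizontal rods $h$, those of vertical rods $v$, and the rim blocks according to their spins. Colour the remaining vacancies so as to minimize the number of bichromatic bonds. The duals of these bonds form an even graph that does not reach the boundary of $S$. By minimality no component is a unit square, so every component has at least $6$ edges.

Each block or pair counted by $\mathsf b$ contains a bichromatic bond, meets an exceptional rod, or is a vacant monochromatic block. In the last case, regard one line of that block, parallel to its colour, as an exceptional rod of length $L$ and activity $f_1^L$. We can then bound $e^{\sigma\mathsf b}$ by a product of factors: $e^{C\sigma(1+n/L)}$ for each component with $n$ edges, and $e^{\sigma(2+j/L)}$ for each exceptional rod of length $j$. With these factors included, the exceptional activities sum to some $\varepsilon'\le k^{-10}$.

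Fix the colouring. The sum over rods factorizes over the maximal horizontal $h$-intervals and vertical $v$-intervals. An interval of length $n$ with both ends inside $S$ contributes at most $\varepsilon+(1+\varepsilon')^n-1\le\varepsilon(1+\varepsilon'/\varepsilon)^n$. By \eqref{eq:K}, an interval with $i\in\{0,1\}$ ends inside $S$ contributes at most $\varepsilon^{i/2}(1+\varepsilon')^n$. Each bichromatic bond is the end of exactly one interval. Summing over colourings, we get
\[
\sum_\omega w(\omega)e^{\sigma\mathsf b(\omega)}\le\exp\Bigl(L^2|S|\Bigl[\frac{\varepsilon'}\varepsilon+\sum_{n\ge6}C^n\varepsilon^{n/2}e^{C\sigma(1+n/L)}\Bigr]\Bigr)\le e^{|S|},
\]
because $L^2\varepsilon^3\to0$ as $k\to\infty$.\qed

\subsection{Rooms and cells}
For the rest of this section we are in (M) or (P1), and a horizontal or vertical rod means a regular one. Its length is at least $k\ge100\ell$.

Divide the blocks into \emph{tiles} of side $\ell$. A \emph{slab} is a row of tiles, and a \emph{segment} is a row of sites within one tile. The \emph{obstacles} of $\omega$ are the vacant tiles in (M), and the exceptional rods in (P1). Each obstacle meets at most $C$ tiles and has weight at most $w_0$, where
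\begin{equation}\label{eq:w0}
w_0=e^{-u\ell^2}\ \text{ in (M)},\qquad w_0=2N^{(1-A)/2}\ \text{ in (P1)}.
\end{equation}
A tile that meets no obstacle meets a horizontal or a vertical rod.

A tile is \emph{dirty} if its $3\times3$ neighbourhood in $S$ meets an obstacle, or meets rods of both orientations. Let $\cD$ be the set of dirty tiles and $\cO$ the set of obstacles, and put $n(\omega)=|\cD|+|\cO|$. A tile that is not dirty meets rods of one orientation only, and so do its neighbours, with the same orientation. Hence every block or pair counted by $\mathsf b$ contains a dirty tile, and
\begin{equation}\label{eq:bn}
\mathsf b(\omega)\le5n(\omega).
\end{equation}

\paragraph{Rooms.}
A site is \emph{blocked} if it belongs to a vertical rod or an obstacle. A segment is \emph{marked} if it has no blocked site and its tile meets a horizontal rod. Take a maximal chain of consecutive marked segments in a row. An end of the chain is \emph{open} if it lies on the boundary of $S$. Otherwise it is \emph{closed}, and the next tile is its \emph{end tile}. End tiles are dirty.

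If an end tile meets a horizontal rod, then the next segment contains a blocked site, and we extend the chain up to the first such site. Otherwise we do not extend it, and call that end \emph{flat}. The resulting interval is a \emph{room}. Rooms are disjoint and contain no blocked sites. The part of any horizontal rod within $S$ lies in one room.

\paragraph{Cuts.}
Cut each dirty tile horizontally just above and just below every obstacle that meets it, and call the pieces \emph{bands}. A vertical rod or obstacle that meets a band reaches its top row or its bottom row; an obstacle reaches both.

In row $y$ of a band, let $X^\uparrow(y)$ be the leftmost site of an object that reaches the top row, and $X^\downarrow(y)$ the leftmost site of an object that reaches the bottom row. Either is $\infty$ if there is no such site. Then $X^\uparrow$ is non-increasing and $X^\downarrow$ is non-decreasing. From bottom to top, the rows therefore form three intervals, possibly empty:
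\begin{itemize}
\item the \emph{standing} rows, where $X^\downarrow<X^\uparrow$;
\item the rows without blocked sites;
\item the \emph{hanging} rows, where $X^\uparrow\le X^\downarrow$ and $X^\uparrow<\infty$.
\end{itemize}
Cut the tile between these intervals, and do the same for the rightmost blocked sites. The total number of cuts is at most $Cn(\omega)$.

\paragraph{Cells.}
Two rooms in consecutive rows of a slab belong to the same \emph{cell} if their chains occupy the same tiles and no end tile has a cut between the two rows. A cell has $m\le\ell$ rows. Its closed ends form its \emph{walls}.

At most $Cn(\omega)$ cells have a wall. Indeed, the bottom of such a cell lies at the bottom of one of its end tiles, or at a cut of a tile that is in its chain or is one of its end tiles. Each tile and row is charged in this way at most twice.

Let $R$ be the smallest rectangle containing a cell. Suppose that its right wall is hanging. Then the positions $\beta_1,\dots,\beta_m$ of the wall, listed upwards, are non-increasing. The bottom room ends at an object that occupies all rows from there to the top of the band. We call this object the \emph{anchor} of the wall, and that bottom row its \emph{defining row}. The part of $R$ to the right of the rooms contains only vacancies and vertical rods that start in $R$ and leave through its top. Standing walls and left walls are described by reflection. A flat wall is regarded as a hanging wall with a constant profile.

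The rectangles of distinct cells are disjoint. An overlap could only occur when a right wall and a left wall share an end tile and a row. In that case both anchors occupy one of the two defining rows. There, the first anchor is the leftmost blocked site of the segment or the second is the rightmost one. So the first anchor is not to the right of the second, and there is no overlap.

Finally, let $D(\omega)$ be the sum of $D(\beta)$ over all cells with a right wall $\beta$.

\subsection{The operator bound}

\begin{lem}\label{lem:op}
For fixed $\cD$ and $\cO$, with $n=|\cD|+|\cO|$,
\[
\sum_{\omega\text{ with these }\cD,\cO}w(\omega)e^{\theta D(\omega)}\le w_0^{|\cO|}e^{CHn}.
\]
\end{lem}

\begin{proof}
For each dirty tile, record whether it meets a horizontal rod, where its cuts are, and the type of each piece. Record also the position of each anchor. There are at most $k^{Cn}$ possible records. The orientation of every other tile is determined by the record, or by the rim if $\cD$ is empty. So the record determines the marked segments, the cells, their rectangles and the types of their walls. Fix it, and factor out the weights of the obstacles.

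Attach a copy of $\ell^2(\text{regular labels})$ to each maximal vertical interval of $S$, and read $S$ upwards. Each interval begins and ends with one of the unit vectors $\Omega$ and $e$. A site outside the rectangles and obstacles acts by $K$. An obstacle acts on each of its columns by the projection onto $e$. A rectangle acts by an operator from the labels below it to the labels above it; we include its factor $e^{\theta D(\beta)}$ in this operator. Boundary factors on horizontal bonds that do not end a room are at most $1$, and we drop them.

These regions are disjoint rectangles, so ordering them by their bottom rows respects the order in every column. We drop all constraints on $\omega$ other than this description. The sum is then at most the product of the operator norms. It remains to bound the norm of a rectangle by $e^H$ if its cell has a wall, and by $1$ otherwise.

For a hanging wall with profile $s$, consider the fillings of the part of $R$ beyond that wall which produce this profile. Their weights form a vector $\psi_s$, indexed by the labels on top of the columns concerned. Each of these columns meets at most one vertical rod in $R$, and its label determines that rod. So the vectors $\psi_s$ have disjoint supports. Each $\psi_s$ is a tensor product, over the columns, of vectors obtained from $e$ by repeated transfer with $K$. At each jump of $s$, in a column of its own, the first step must start a rod; this step produces a vector of norm $\sqrt u$. Hence
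\begin{equation}\label{eq:psi}
\|\psi_s\|^2\le u^{J(s)}.
\end{equation}
The same holds for a standing wall, with the labels at the bottom.

Suppose the cell has two walls $\alpha,\beta$. Its rooms contribute $\prod_ig_{\beta_i-\alpha_i}$. The vector of a standing wall is an input of the operator, and that of a hanging wall is an output. All other labels above and below $R$ are $0$. If one wall is standing and the other hanging, then $\alpha$ and $\beta$ have the same direction, and by \eqref{eq:psi} the norm is at most that of the matrix $G$ in \eqref{eq:G}. Otherwise the directions are opposite and the operator has rank one. Its norm is then at most the Hilbert--Schmidt norm of $G$. In both cases Lemma~\ref{lem:G} gives the bound $e^H$.

If there is only one wall, each room contributes $\sqrt g$ by \eqref{eq:K}, and the last claim of Lemma~\ref{lem:G} applies. If there is no wall, each room contributes $1$ and the operator is a projection.
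\end{proof}

\subsection{Interfaces contain many steep steps}
Lemma~\ref{lem:op} gains only from steep steps, and a nearly horizontal interface has few. Such an interface is, however, steep after a rotation. Let $D_1(\omega),\dots,D_8(\omega)$ be the values of $D$ for the images of $(S,\omega)$ under the eight symmetries of the square.

\begin{lem}\label{lem:geo}
$\max_iD_i(\omega)\ge ck\,(n(\omega)-C|\cO|)$.
\end{lem}

\begin{proof}
Let $t$ be a dirty tile with no obstacle within distance $100\ell$. At least $|\cD|-C|\cO|$ tiles are of this kind. Put the origin at the centre of $t$. Rods of both orientations meet $[-2\ell,2\ell]^2$. Since rim blocks touching the same outside block have the same orientation, $t$ is at distance at least $L/2$ from the complement of $S$.

After reflections, we may assume that a horizontal rod covers $[-47\ell,-2\ell]\times\{y_0\}$ and a vertical rod covers $\{x_0\}\times[2\ell,47\ell]$, with $|x_0|,|y_0|\le2\ell$. The tile containing $(-30\ell,30\ell)$ meets a horizontal or a vertical rod. After a reflection in the antidiagonal, we may assume that this rod is horizontal. It lies in a row $y_1\in[29\ell,31\ell]$ and cannot cross the column $x_0$, so it covers $[-47\ell,-31\ell]\times\{y_1\}$. No vertical rod fits between the two horizontal ones. Therefore, for each row $y\in[3\ell,28\ell]$, the point $(-40\ell,y)$ lies in a marked segment.

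Let $X(y)\in[-31\ell,2\ell]$ be the first blocked site to the right of this point. A vertical rod meeting this range of rows contains its top row or its bottom row. So $X$ is the minimum of a non-increasing and a non-decreasing function. A vertical rod that meets these rows in a column of $[-47\ell,-2\ell]$ lies above $y_0$, and hence contains the top row. Thus $X$ first increases by at most $4\ell$ in total, and then decreases by at most $33\ell$. Among the at least $25\ell-1$ steps from one row to the next, at most $37\ell/2$ change $X$ by $2$ or more. At least $6\ell$ steps therefore change it by at most $1$.

The room through $(-40\ell,y)$ ends at $X(y)$ or at the first tile that meets no horizontal rod, whichever comes first. That tile depends only on the slab. So each of the $6\ell$ steps is either a steep step of a right wall, or leads into the bottom row of a cell with a right wall. A given step or cell is obtained from at most $C$ tiles $t$. It follows that
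\[
\sum_iD_i(\omega)+Cn(\omega)\ge c\ell\,(|\cD|-C|\cO|).
\]
Since $k$ is large, this proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main} in regimes (M) and (P1)}
Let $H'=C_1H$, where $C_1$ is a large absolute constant. We claim that our parameters satisfy
\begin{equation}\label{eq:par}
H'\le c\,\theta k\qquad\text{and}\qquad w_0\le e^{-CH'},
\end{equation}
with the absolute constants $c,C$ of Lemma~\ref{lem:geo}. In (M1), $H'$ is of order $\log k+ku$, $\theta k$ is of order $\min(k,k^2u)$, and $\log(1/w_0)$ is of order $k^2u$. So \eqref{eq:par} follows from \eqref{eq:M} if $u_0$ is small and $A,k$ are large. This fixes $u_0$. In (M2) and (P1), $H'$ is of order $\log k$ and $\theta k\ge cA\log k$. With \eqref{eq:w0}, this gives \eqref{eq:par} if $A$ and $k$ are large.

Since $D_i\ge0$, Lemma~\ref{lem:geo} and \eqref{eq:par} imply
\[
1\le\sum_{i=1}^8\exp\bigl(\theta D_i(\omega)-H'n(\omega)+CH'|\cO|\bigr).
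\]
Insert this into the sum to be estimated, use \eqref{eq:bn}, and apply Lemma~\ref{lem:op} to each of the eight images. We obtain
\[
\sum_\omega w(\omega)e^{\sigma\mathsf b(\omega)}\le8\sum_{\cD,\cO}\bigl(w_0e^{CH'}\bigr)^{|\cO|}e^{(5\sigma+CH-H')(|\cD|+|\cO|)}\le8\sum_{\cD,\cO}k^{-20(|\cD|+|\cO|)},
\]
provided $C_1$ is large, since $\sigma=100\log k$ and $H\ge\log k$. There are at most $k^{16}|S|$ tiles and possible obstacles in $S$. The last expression is therefore at most $8e^{|S|}$.\qed

\section{Proofs of the main results}

\subsection{Cluster expansion}
We now have a contour model with non-negative weights satisfying \eqref{eq:peierls}. We use the Pirogov--Sinai formalism of \cite{Za} and \cite[Chapter~7]{FV}. The \emph{type} of a contour is the spin on its outer rim. For a finite set $V$ of blocks without holes, let $Z^h(V)$ be the sum of $\prod W(\gamma)$ over the spin configurations equal to $h$ outside $V$ whose contours do not touch the complement of $V$. Define $Z^v(V)$ likewise. For $\gamma$ of type $h$, let $\mathrm{int}_v\gamma$ be the union of its holes that are bordered by spin $v$, and put
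\[
\widetilde W(\gamma)=W(\gamma)\,\frac{Z^v(\mathrm{int}_v\gamma)}{Z^h(\mathrm{int}_v\gamma)}.
\]
Then $Z^h(V)$ is the partition function of a gas of mutually non-touching contours of type $h$ with activities $\widetilde W$. The external contours of this gas have the same law as those of the spin model.

We use the theorem of Koteck\'y and Preiss~\cite{KP} in the following form. Suppose that the activities are at most $e^{-\tau|\gamma|/2}$ and that $\tau$ is large. Then, for any finite family of contours, the logarithm of the partition function is an absolutely convergent sum over clusters from that family. The clusters of total size at least $n\ge1$ that contain a given block contribute at most $e^{-\tau n/4}$ in absolute value.

Apply this to the truncated activities $\min(\widetilde W(\gamma),e^{-\tau|\gamma|/2})$. The logarithms of the two truncated partition functions in $V$ differ from $\phi^h|V|$ and $\phi^v|V|$ by at most $|\partial V|$, for some constants $\phi^h,\phi^v$. Reflection in the diagonal exchanges the two types, so $\phi^h=\phi^v$.

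Suppose that the truncation affects no contour with a smaller interior than $\gamma$. Then the truncated and the true partition functions agree in $\mathrm{int}_v\gamma$, and
\[
\widetilde W(\gamma)\le e^{-\tau|\gamma|}e^{2|\partial\,\mathrm{int}_v\gamma|}\le e^{-\tau|\gamma|/2}.
\]
By induction this bound holds for all contours.

\subsection{Proof of Theorems~\ref{thm:P} and~\ref{thm:M}}
Let $\Lambda$ be a rectangle. Define $\mu^h_\Lambda$ by giving the weight $\Omega(\text{label})$ to each horizontal bond leaving $\Lambda$, and the weight $e(\text{label})$ to each vertical one. This is a mixture of finite-volume Gibbs measures, and its definition does not involve $L$. If $\Lambda$ is a union of blocks, it corresponds to spin $h$ outside $\Lambda$, that is, to $Z^h(V)$ with $V$ equal to $\Lambda$ enlarged by two layers of blocks.

A given contour is external with probability at most $\widetilde W(\gamma)$. Blocks outside the external contours have spin $h$, and $\Pi^h$ is a product over sides. So, given the external contours, the law of the rods in a region depends only on the external contours that touch or surround part of it. Moreover, two non-adjacent regions are conditionally independent unless one external contour touches or surrounds parts of both.

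Let $\Lambda_n$ be the centred box of radius $n$ blocks. Condition on the external contours not contained in $\Lambda_n$, and on the rods outside $\Lambda_{n+2}$. Except with probability $O(e^{-cn})$, none of these contours meets or surrounds $\Lambda_{n/2}$. The other external contours are then those of the gas restricted to a family which includes all contours in $\Lambda_{n/2-1}$. By the cluster expansion, the law of those that touch or surround $\Lambda_{n/4}$ depends on this family only up to $O(e^{-cn})$ in total variation.

Consequently $\mu_\Lambda^h$ converges, as $\Lambda\uparrow\Z^2$ through unions of blocks, to a Gibbs state $\mu^h$. It satisfies
\[
|\mu^h(E\cap E')-\mu^h(E)\mu^h(E')|\le Ce^{-cn}
\]
for all events $E$ in $\Lambda_{n/4}$ and $E'$ outside $\Lambda_{n+2}$. This gives exponential decay of correlations. It also gives tail triviality, hence extremality.

The limit is invariant under translations by $L\Z^2$. Taking rectangles that are unions of blocks for both admissible values of $L$, we see that the two values produce the same state. Since they are coprime, $\mu^h$ is invariant under all of $\Z^2$.

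Finally, the block of the origin lies outside all contours except with probability $O(e^{-\tau/2})$. On that event, by \eqref{eq:ratio}, its filling is within $O(\eta)$ in total variation of $L$ independent stationary renewal processes. Thus
\[
\mu^h(\mathsf V)=O(e^{-\tau/2}),\qquad\mu^h(\mathsf H)=1-gf_1+O(e^{-\tau/2}+\eta).
\]
In (P2), $gf_1$ is small and $\tau$ is large, so $\mu^h(\mathsf H)>1/2$. In (P1) and (M) the errors are $O(k^{-5})$. In (P1) we have $f_1=0$, and this regime includes all $q\le N^{-C_0}$. In (M) we have $1-gf_1=ku/(p+ku)=\rho$, which exceeds $1/k$ by \eqref{eq:M}. Both theorems follow.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
This time let all lengths be regular. In both models,
\[
1-f_k\le(1+o(1))\frac{\log k}{2k}.
\]
For the monodisperse model this follows from $f_1^k\le1/z$. For the polydisperse model we have $\lambda<1$, so $q\lambda^{-k}=f_k\ge1/(k+1)$, and $1-f_k\le(1+o(1))\lambda$.

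As in \cite{SDR}, fill strips of height $k$ with vertical $k$-rods and with $k\times k$ squares of horizontal $k$-rods. The number of fillings of a strip grows at the exponential rate $x$ determined by $x^{k-1}(x-1)=1$. For large $k$ we have $\log x\ge3\log k/(4k)$. Fill a boundary layer with vacancies. In a box of side $n$, with any boundary condition, the partition function is then at least
\[
\exp\Bigl(n^2\,\frac{\log x+\log f_k}{k}-O(n)\Bigr)\ge\exp\Bigl(\bigl(\tfrac14-o(1)\bigr)\frac{\log k}{k^2}\,n^2-O(n)\Bigr).
\]
Here $o(1)$ refers to $k\to\infty$, and $O(n)$ may depend on the parameters.

Let $\delta=1/(10k^2)$. Given the vertical rods, each remaining horizontal interval has weight at most $1$. The activities of the vertical rods with a given lower end also sum to at most $1$. So the configurations with at most $\delta n^2$ vertical rods in the box have total weight at most
\[
\sum_{i\le\delta n^2}\binom{n^2}{i}\le e^{n^2\delta\log(e/\delta)}=\exp\Bigl(\bigl(\tfrac15+o(1)\bigr)\frac{\log k}{k^2}\,n^2\Bigr).
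\]
Their probability tends to $0$ as $n\to\infty$, uniformly in the boundary condition. Every translation invariant Gibbs state therefore has at least $\delta$ vertical rods per site. The same argument applies to horizontal rods.\qed

\begin{thebibliography}{99}
\bibitem{DG} M.~Disertori and A.~Giuliani, The nematic phase of a system of long hard rods, \emph{Comm. Math. Phys.} 323 (2013), 143--175.
\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.
\bibitem{GD} A.~Ghosh and D.~Dhar, On the orientational ordering of long rods on a lattice, \emph{EPL} 78 (2007), 20003.
\bibitem{He} Q.~He, Rigorous bound on the aspect ratio for the formation of a nematic phase in hard rod and hard rectangle systems on $\Z^2$, arXiv:2607.10510 (2026).
\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} 25 (1972), 190--232.
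\bibitem{IVZ} D.~Ioffe, Y.~Velenik and M.~Zahradn\'ik, Entropy-driven phase transition in a polydisperse hard-rods lattice system, \emph{J. Stat. Phys.} 122 (2006), 761--786.
\bibitem{KR} T.~Kennedy and S.~Rychkov, Tensor renormalization group at low temperatures: discontinuity fixed point, arXiv:2210.06669 (2022).
\bibitem{KP} R.~Koteck\'y and D.~Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986), 491--498.
\bibitem{On} L.~Onsager, The effects of shape on the interaction of colloidal particles, \emph{Ann. N.Y. Acad. Sci.} 51 (1949), 627--659.
\bibitem{SDR} A.~Shah, D.~Dhar and R.~Rajesh, Phase transition from nematic to high-density disordered phase in a system of hard rods on a lattice, \emph{Phys. Rev. E} 105 (2022), 034103; arXiv:2109.07881.
\bibitem{Za} M.~Zahradn\'ik, An alternate version of Pirogov--Sinai theory, \emph{Comm. Math. Phys.} 93 (1984), 559--581.
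\end{thebibliography}

\end{document}
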